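\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rise}{rise}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\iDes}{iDes}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Bb}{\overline{B}}

\title{Tall columns and the shuffle formula for Macdonald intersection polynomials}
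\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Lee, and Oh determined the largest $N$ for which $e_N^\perp$ does not annihilate the Macdonald intersection polynomial $\I_{\mu^{(1)},\dots,\mu^{(k)}}[X;q,t]$. They identified the image, up to a monomial, both with $\nabla e_{k-1}$ and with the shuffle formula $D_{k-1}[X;q,t]$, so their theorem contains the shuffle theorem. We give a short proof of the whole theorem from two classical results that they also use: the plethystic formula of Garsia--Haiman--Tesler and the combinatorial formula of Haglund--Haiman--Loehr. The new step is to compare these two formulas in the limit where every column of a partition becomes infinitely tall.
\end{abstract}

\maketitle

\textit{2020 Mathematics Subject Classification:} 05E05, 05E10.

\section{Introduction}\label{sec: intro}
This paper gives a simpler proof of the main theorem of Kim, Lee, and Oh \cite{KLO23} on \emph{Macdonald intersection polynomials}, and with it a short proof of the shuffle theorem. We begin with the three subjects that meet in that theorem.

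\subsection{Macdonald polynomials}
The \emph{modified Macdonald polynomials} $\Ht_\mu=\Ht_\mu[X;q,t]$ are plethystic transforms of Macdonald's integral forms \cite{Mac95}. Haiman \cite{Hai01} proved that $\Ht_\mu$ is the bigraded Frobenius characteristic of the Garsia--Haiman module $V_\mu$. We use two descriptions of $\Ht_\mu$, neither of which depends on geometry. The formula of Garsia, Haiman, and Tesler \cite{GHT99} describes how $\Ht_\mu$ varies with $\mu$. The formula of Haglund, Haiman, and Loehr \cite{HHL05} expresses $\Ht_\mu$ as a sum over fillings of the diagram of $\mu$.

\subsection{The nabla operator and the shuffle theorem}
Put $T_\mu=\prod_{(i,j)\in\mu}t^{i-1}q^{j-1}$. The \emph{nabla operator} of Bergeron and Garsia \cite{BG99} is the linear operator with $\nabla\Ht_\mu=T_\mu\Ht_\mu$. By \cite{Hai02}, $\nabla e_m$ is the character of the diagonal coinvariant algebra. Haglund, Haiman, Loehr, Remmel, and Ulyanov \cite{HHLRU05} conjectured that it equals the \emph{shuffle formula} $D_m[X;q,t]$, a generating function for parking functions which we recall in \eqref{eq: shuffle formula}.

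Carlsson and Mellit \cite{CM18} proved the conjecture by means of the Dyck path algebra. Blasiak, Haiman, Morse, Pun, and Seelinger \cite{BHMPS23} found a proof through the elliptic Hall algebra and nonsymmetric Hall--Littlewood polynomials. Carlsson and Mellit \cite{CM20} also deduced the theorem from a combinatorial formula for $\nabla$ on a Cauchy kernel. The proofs in \cite{KLO23} and in its extension by Kim and Oh \cite{KO24} go through the polynomials that we describe next.

\subsection{Science fiction and Macdonald intersection polynomials}
Let $\mu^{(1)},\dots,\mu^{(k)}$ be distinct partitions, each obtained by deleting one corner of a partition $\mu$. Their Macdonald intersection polynomial is
\[
 \I_{\mu^{(1)},\dots,\mu^{(k)}}[X;q,t]\coloneqq\sum_{i=1}^k\Bigl(\prod_{j\ne i}\frac{T_{\mu^{(j)}}}{T_{\mu^{(j)}}-T_{\mu^{(i)}}}\Bigr)\Ht_{\mu^{(i)}}.
\]
The science fiction conjecture \cite{BG99} predicts that this is the character of $\bigcap_iV_{\mu^{(i)}}$. A proof of the prediction appears in the recent preprint of Guo, Kang, Su, and Xiong \cite{GKSX26}. We do not use it.

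\subsection{Main results}
We reprove the following statement in full.

\begin{thm}[{\cite[Theorem 1.1]{KLO23}}]\label{thm: main}
Let $\mu\vdash n+1$, and let $\mu^{(1)},\dots,\mu^{(k)}$ be distinct partitions of $n$ contained in $\mu$. Write $\I=\I_{\mu^{(1)},\dots,\mu^{(k)}}[X;q,t]$ and $T_\cap=T_{\mu^{(1)}\cap\dots\cap\mu^{(k)}}$. Then
\begin{enumerate}
 \item[(a)] $e_{n-m}^\perp\I=0$ for $m<k-1$;
 \item[(b)] $T_\cap^{-1}\,e_{n+1-k}^\perp\I=\nabla e_{k-1}$;
 \item[(c)] $T_\cap^{-1}\,e_{n+1-k}^\perp\I=D_{k-1}[X;q,t]$.
\end{enumerate}
\end{thm}

\begin{corollary}[Shuffle theorem \cite{CM18}]
For every $m\ge0$, $\nabla e_m=D_m[X;q,t]$.
\end{corollary}

The proof concerns a single quantity, $G_m(\nu)=T_\nu^{-1}e^\perp_{|\nu|-m}\Ht_\nu$, and has three steps.
\begin{enumerate}
 \item The Garsia--Haiman--Tesler formula shows that $G_m(\nu)$ is a polynomial of degree $m$ in the inverse weights of the cells of $\nu$, and gives its leading term (Lemma~\ref{lem: leading}). Parts (a) and (b) follow by Lagrange interpolation.
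 \item We add $c$ cells to every column of $\nu$, multiply $G_m(\nu)$ by $t^{mc}$, and let $c\to\infty$. Only the leading term survives. In the Haglund--Haiman--Loehr formula, only fillings whose columns are \emph{chains} survive, and their statistics become $\area$ and $\dinv$. Equating the limits gives the \emph{chain formula} for $\nabla h_\alpha[X/(1-t)]$ (Proposition~\ref{prop: chain}).
 \item Rotation of words and inclusion--exclusion turn the chain formula into part (c).
\end{enumerate}

The closest earlier works are \cite{KLO23}, \cite{KO24}, and \cite{CM20}. Step (1) shortens \cite[Section 3]{KLO23}: by keeping the leading term as a Cauchy kernel, we avoid Macdonald--Koornwinder reciprocity and the Macdonald expansion of $e_m$. The idea of playing the two classical formulas against each other is also from \cite{KLO23}, as are the complementary statistics and the count of attacking pairs in a rectangle that we use in Section~\ref{sec: limit}; see \cite[Section 6.3]{KLO23}. Chains of the same kind underlie the $P$-tableaux of \cite{KO24}. The chain formula itself is not new. Up to conventions, it is a plethystic form of the first-power case of \cite[Theorem A]{CM20}, and step (3) is a version of the rotation argument in \cite[Section 4.3]{CM20}.

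To our knowledge, step (2) is new, and it is the source of the simplification. In \cite{KLO23}, part (c) requires the column exchange rule, deformed filled diagrams, a fermionic formula, an identity on Fibonacci matrices, and a sign-reversing involution. The column exchange rule is also needed in \cite{KO24}. In \cite{CM20}, the formula for $\nabla$ is proved either by counting bundles on $\mathbb P^1$, or by verifying a characterization of $\nabla$ through chromatic symmetric functions and triangularity in dominance order. That proof does not use the two classical formulas, and it covers all positive powers of $\nabla$, but it does not address (a) and (b). Here the lemma that gives (a) and (b) also identifies $\nabla$, and all unwanted fillings are removed by one estimate on a power of $t$. We never have to prove that a combinatorial sum is symmetric or triangular.

\subsection{Organization}
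Section~\ref{sec: prelim} fixes notation and states every result on Macdonald polynomials that we use. Section~\ref{sec: ab} proves Theorem~\ref{thm: main} (a) and (b). Section~\ref{sec: c} states the chain formula and derives (c) from it, and Section~\ref{sec: limit} proves the chain formula. Section~\ref{sec: future} raises two questions.

\section{Preliminaries}\label{sec: prelim}

\subsection{Partitions}
Diagrams are drawn in French notation, and $(i,j)$ is the cell in row $i$ and column $j$. For a cell $u$ of a partition $\nu$, $\arm(u)$ counts the cells to its right in its row, and $\leg(u)$ counts the cells above it in its column. For $v=(i,j)$ we put $v^\uparrow=(i+1,j)$. We set
\[
 B_\nu=\sum_{(i,j)\in\nu}t^{i-1}q^{j-1},\qquad \Bb_\nu=\sum_{(i,j)\in\nu}t^{1-i}q^{1-j},\qquad M=(1-q)(1-t).
\]
For a composition $\alpha=(\alpha_1,\dots,\alpha_r)\models m$, we write $\ell(\alpha)=r$ and $\Set(\alpha)=\{\alpha_1+\dots+\alpha_i:1\le i<r\}$.

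\subsection{Symmetric functions}
Symmetric functions in $X=x_1+x_2+\cdots$ have coefficients in $\mathbb Q(q,t)$. The symbols $e_\lambda,h_\lambda,p_\lambda,\omega$ and the Hall inner product $\langle-,-\rangle$ are as in \cite{Mac95}, and $f^\perp$ is adjoint to multiplication by $f$. Brackets denote plethystic substitution. In an expression such as $\nabla h_m[XA]$, the substitution is made first, and $\nabla$ acts on the resulting function of $X$. The Cauchy identity says that $\langle f,h_m[XA]\rangle=f[A]$ when $f$ is homogeneous of degree $m$.

\subsection{Macdonald polynomials}
We use two basic properties \cite[Theorems 1.1 and 1.5]{GT96}. First, the $\Ht_\nu$ form an orthogonal basis for the nondegenerate symmetric form
\[
 \langle f,g\rangle_*=\langle f[MX],\omega g\rangle.
\]
Hence $\nabla$ is self-adjoint for this form. Second, let $\theta$ be the involution that applies $\omega$ and replaces $q,t$ by $q^{-1},t^{-1}$. Then
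\begin{equation}\label{eq: theta}
 \theta\Ht_\nu=T_\nu^{-1}\Ht_\nu,\qquad\text{and consequently}\qquad\theta\nabla^{-1}=\nabla\theta.
\end{equation}

Write $f[X-\epsilon]$ for the image of $f$ under $p_s\mapsto p_s-(-1)^s$. We state the plethystic formula in the form in which it is quoted in \cite{KLO23}.

\begin{thm}[{\cite[Theorem I.2]{GHT99}}]\label{thm: GHT}
Let $f$ be homogeneous of degree $m$, and put $\Pi'_f=\nabla^{-1}(f[X-\epsilon])$. For every partition $\nu$ with $|\nu|\ge m$,
\[
 \bigl\langle e_{|\nu|-m}[X/M]\,f,\ \Ht_\nu\bigr\rangle_*=\Pi'_f[MB_\nu-1].
\]
\end{thm}

Let $\mathcal F_m(\nu)$ be the set of fillings $\sigma:\nu\to\mathbb Z_{\ge0}$ with exactly $m$ positive entries. A cell is \emph{occupied} if its entry is positive, and $x^\sigma$ is the product of $x_{\sigma(v)}$ over the occupied cells $v$. An ordered pair $(u,v)$ of cells of $\nu$, with $v=(i,j)$, is
\begin{itemize}
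 \item \emph{attacking} if $u=(i,j')$ with $j'<j$, or $u=(i+1,j')$ with $j'>j$;
 \item \emph{rising} if $v$ is occupied and $\sigma(u)\le\sigma(v)$.
\end{itemize}
Let $\Inv(\sigma)$ be the set of attacking pairs that are not rising. Let $\Des(\sigma)$ be the set of cells $v^\uparrow\in\nu$, with $v\in\nu$, for which $(v^\uparrow,v)$ is not rising.

\begin{thm}[{\cite[Theorem 2.2 and Proposition 4.3]{HHL05}}]\label{thm: HHL}
For $0\le m\le|\nu|$,
\[
 e^\perp_{|\nu|-m}\Ht_\nu=\sum_{\sigma\in\mathcal F_m(\nu)}x^\sigma q^{|\Inv(\sigma)|}\prod_{u\in\Des(\sigma)}q^{-\arm(u)}t^{\leg(u)+1}.
\]
\end{thm}

This is the formula of \cite{HHL05} for super fillings, with a single negative letter, written $0$ and placed below all positive letters. If that letter has weight $y$, the superization of $\Ht_\nu$ is $\sum_Ny^Ne_N^\perp\Ht_\nu$, and we have taken the coefficient of $y^{|\nu|-m}$.

\section{Proof of Theorem~\ref{thm: main} (a) and (b)}\label{sec: ab}

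\subsection{The leading term}
For $0\le m\le|\nu|$, define
\[
 G_m(\nu)\coloneqq T_\nu^{-1}\,e^\perp_{|\nu|-m}\Ht_\nu.
\]

\begin{lem}\label{lem: leading}
Fix $m\ge0$. There are symmetric functions $g_\lambda$, indexed by the partitions $\lambda$ with $|\lambda|<m$ and independent of $\nu$, such that for all $\nu$ with $|\nu|\ge m$,
\begin{equation}\label{eq: leading}
 G_m(\nu)=\nabla h_m[X\Bb_\nu]+\sum_{|\lambda|<m}p_\lambda[\Bb_\nu]\,g_\lambda.
\end{equation}
In particular, $G_0(\nu)=1$.
\end{lem}

\begin{proof}
Let $f$ be homogeneous of degree $m$. By the definition of $\langle-,-\rangle_*$, the left side of Theorem~\ref{thm: GHT} is
\[
 \langle e_{|\nu|-m}\,f[MX],\omega\Ht_\nu\rangle=\langle f,h^\perp_{|\nu|-m}\Ht_\nu\rangle_*.
\]
Adding constants to the power sums does not change the top-degree part of a symmetric function. Hence the right side has the form
\[
 (\nabla^{-1}f)[MB_\nu]+\sum_{|\lambda|<m}p_\lambda[B_\nu]\,\phi_\lambda(f),
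\]
with linear functionals $\phi_\lambda$ independent of $\nu$. Write $\phi_\lambda(f)=\langle f,g'_\lambda\rangle_*$ with $g'_\lambda$ homogeneous of degree $m$. The Cauchy identity and self-adjointness give
\[
 (\nabla^{-1}f)[MB_\nu]=\langle\nabla^{-1}f,e_m[XB_\nu]\rangle_*=\langle f,\nabla^{-1}e_m[XB_\nu]\rangle_*.
\]
Since $f$ is arbitrary,
\[
 h^\perp_{|\nu|-m}\Ht_\nu=\nabla^{-1}e_m[XB_\nu]+\sum_{|\lambda|<m}p_\lambda[B_\nu]\,g'_\lambda.
\]
Apply $\theta$, use \eqref{eq: theta}, and put $g_\lambda=\theta g'_\lambda$.
\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem~\ref{thm: main} (a) and (b)]
For $m<0$, part (a) holds by degree. Let $0\le m\le k-1$, and note that $k-1\le n$. The monomials $y_i=T_{\mu^{(i)}}/T_\mu$ are distinct, and
\[
 \Bb_{\mu^{(i)}}=\Bb_\mu-y_i,\qquad T_\cap=T_\mu\,y_1\cdots y_k.
\]
Let $P(y)$ be the right side of \eqref{eq: leading} with $\Bb_\mu-y$ in place of $\Bb_\nu$, so that $P(y_i)=G_m(\mu^{(i)})$. Since $p_s[\Bb_\mu-y]=p_s[\Bb_\mu]-y^s$, this is a polynomial in $y$ of degree at most $m$, and its coefficient of $y^m$ is $\nabla h_m[-X]=(-1)^m\nabla e_m$. The definition of $\I$ and Lagrange interpolation give
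\[
 T_\cap^{-1}e^\perp_{n-m}\I=\sum_{i=1}^k\frac{P(y_i)}{\prod_{j\ne i}(y_j-y_i)}=(-1)^{k-1}[y^{k-1}]P(y).
\]
This is $0$ if $m<k-1$, and it is $\nabla e_{k-1}$ if $m=k-1$.
\end{proof}

\section{The chain formula and the shuffle formula}\label{sec: c}
From now on, we embed $\mathbb Q(q,t)$ in $\mathbb Q(q)((t))$. Infinite sums and limits are taken $t$-adically, separately for each monomial in $X$.

\subsection{Words and the shuffle formula}
A \emph{letter} is a pair $(a,b)$ of integers, with \emph{level} $a\ge0$ and \emph{label} $b\ge1$. Let $w=w_1\cdots w_m$ be a word with letters $w_i=(a_i,b_i)$. Put $\area(w)=\sum_ia_i$, and let $\dinv(w)$ count the pairs $i<j$ such that
\begin{equation}\label{eq: dinv}
 (a_i=a_j\text{ and }b_i<b_j)\qquad\text{or}\qquad(a_i=a_j+1\text{ and }b_i>b_j).
\end{equation}
Set
\[
 \wt(w)=q^{\dinv(w)}t^{\area(w)}x_{b_1}\cdots x_{b_m},
\]
and write $\wt(S)=\sum_{w\in S}\wt(w)$ for a set $S$ of words. This sum converges, because only finitely many words have given labels and given area. Define
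\[
 (a,b)\prec(a',b')\quad\Longleftrightarrow\quad a'>a+1,\quad\text{or}\quad a'=a+1\text{ and }b'\le b.
\]

A \emph{word parking function} is a word with $a_1=0$ and $w_i\not\prec w_{i+1}$ for all $i<m$. Equivalently, $(a_1,\dots,a_m)$ is the area sequence of a Dyck path, and the labels increase strictly along each vertical run. Let $\mathrm{PF}_m$ be the set of such words of length $m$. The shuffle formula of \cite{HHLRU05} is
\begin{equation}\label{eq: shuffle formula}
 D_m[X;q,t]=\wt(\mathrm{PF}_m),\qquad D_0=1.
\end{equation}

In \cite{KLO23}, the same sum is written in fundamental quasisymmetric functions, and the two forms agree by the usual standardization. Indeed, read the letters by decreasing level, from right to left within a level, and break ties between equal labels so that they increase in this order. Each comparison of labels in \eqref{eq: dinv} and in the parking condition asks whether the label read earlier is strictly larger, so its outcome is unchanged. The monomials of the words with a given standardization sum to $F_{\iDes(\tau)}$, where $\tau$ is the standardized reading word.

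\subsection{The chain formula}

\begin{definition}
A \emph{chain} is a word, possibly empty, with $w_i\prec w_{i+1}$ for all $i$. For $\alpha=(\alpha_1,\dots,\alpha_r)\models m$, let $W(\alpha)$ be the set of concatenations of $r$ chains of lengths $\alpha_1,\dots,\alpha_r$, in this order. Let $W_0(\alpha)$ consist of the words in $W(\alpha)$ whose first letter has level $0$.
\end{definition}

\begin{proposition}[Chain formula; compare \cite{CM20}]\label{prop: chain}
For $m\ge1$ and $\alpha\models m$,
\[
 \nabla h_\alpha\Bigl[\frac{X}{1-t}\Bigr]=\wt(W(\alpha)).
\]
\end{proposition}

The proof is in Section~\ref{sec: limit}. In the rest of this section we take the proposition for granted and deduce part (c).

\subsection{Proof of Theorem~\ref{thm: main} (c)}
Write $Y=X/(1-t)$.

\begin{lem}\label{lem: rotation}
For $m\ge1$ and $\alpha\models m$, we have $\wt(W_0(\alpha))=(1-t^{\alpha_1})\nabla h_\alpha[Y]$.
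\end{lem}

\begin{proof}
Put $(a,b)^+=(a+1,b)$, and define the rotation $\rho(w_1\cdots w_m)=w_m^+w_1\cdots w_{m-1}$. For $i<m$, the ordered pair $(w_i,w_m)$ satisfies one of the two conditions in \eqref{eq: dinv} exactly when $(w_m^+,w_i)$ satisfies the other. Hence $\wt(\rho w)=t\wt(w)$.

Levels increase along a chain. So a word of $W(\alpha)$ lies outside $W_0(\alpha)$ exactly when all levels in its first chain are positive. Moreover, $\prec$ is unchanged when both levels are raised by one. Therefore $\rho^{\alpha_1}$ is a bijection from $W(\alpha_2,\dots,\alpha_r,\alpha_1)$ onto $W(\alpha)\setminus W_0(\alpha)$. By Proposition~\ref{prop: chain}, the latter set has weight $t^{\alpha_1}\nabla h_\alpha[Y]$, while $W(\alpha)$ has weight $\nabla h_\alpha[Y]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main} (c)]
By (b), it suffices to prove $D_m=\nabla e_m$. This is clear for $m=0$, so let $m\ge1$. A word of length $m$ lies in $W(\alpha)$ exactly when $w_i\prec w_{i+1}$ at each of the $m-\ell(\alpha)$ positions $i<m$ outside $\Set(\alpha)$. Inclusion--exclusion over these sets of positions, followed by Lemma~\ref{lem: rotation}, gives
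\[
 D_m=\sum_{\alpha\models m}(-1)^{m-\ell(\alpha)}\wt(W_0(\alpha))=(-1)^m\,\nabla\sum_{\alpha\models m}(-1)^{\ell(\alpha)}(1-t^{\alpha_1})h_\alpha[Y].
\]
Put $H(u)=\sum_{s\ge0}h_s[Y]u^s$. The last sum over $\alpha$ is the coefficient of $u^m$ in
\[
 \bigl(H(tu)-H(u)\bigr)\sum_{j\ge0}\bigl(1-H(u)\bigr)^j=\frac{H(tu)}{H(u)}-1.
\]
That coefficient is $h_m[(t-1)Y]=h_m[-X]=(-1)^me_m$. Thus $D_m=\nabla e_m$.
\end{proof}

\section{Proof of Proposition~\ref{prop: chain}}\label{sec: limit}
Fix $m,r\ge1$ and integers $d_1\ge\dots\ge d_r\ge0$. For $c\ge m$, let $\nu_c$ be the partition with $r$ columns, of heights $c+d_1,\dots,c+d_r$. Put
\begin{equation}\label{eq: z}
 z_j=q^{1-j}t^{1-d_j}\qquad(1\le j\le r).
\end{equation}
We compute $\lim_{c\to\infty}t^{mc}G_m(\nu_c)$ from Lemma~\ref{lem: leading} and from Theorem~\ref{thm: HHL}, and then compare the answers.

\subsection{The limit of the plethystic formula}

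\begin{lem}\label{lem: algebraic limit}
With the sum taken over $\beta\in\mathbb Z_{\ge0}^r$ such that $\beta_1+\dots+\beta_r=m$,
\begin{equation}\label{eq: algebraic limit}
 \lim_{c\to\infty}t^{mc}G_m(\nu_c)=\sum_\beta z_1^{\beta_1}\cdots z_r^{\beta_r}\,\nabla h_\beta\Bigl[\frac X{1-t}\Bigr].
\end{equation}
\end{lem}

\begin{proof}
Let $Z=z_1+\dots+z_r$. Summing over columns gives
\[
 t^c\,\Bb_{\nu_c}=\sum_{j=1}^rz_j\,(1+t+\dots+t^{c+d_j-1}).
\]
Hence $t^{|\lambda|c}p_\lambda[\Bb_{\nu_c}]\to p_\lambda[Z/(1-t)]$ for every partition $\lambda$. Multiply \eqref{eq: leading} by $t^{mc}$. The terms with $|\lambda|<m$ tend to zero. The remaining term is a linear combination of the $t^{mc}p_\lambda[\Bb_{\nu_c}]$ with $\lambda\vdash m$, whose coefficients do not depend on $c$. It therefore tends to $\nabla h_m[XZ/(1-t)]$. The addition formula for $h_m$ turns this into \eqref{eq: algebraic limit}.
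\end{proof}

\subsection{The limit of the combinatorial formula}
Let $\sigma\in\mathcal F_m(\nu)$. Write $\rise(\sigma)$ for the number of attacking pairs that are rising. Call a cell $v$ \emph{good} if $v^\uparrow\in\nu$ and $(v^\uparrow,v)$ is rising. Every good cell is occupied.

The zero filling has no rising pairs, and its term in Theorem~\ref{thm: HHL} is $T_\nu$ because $G_0(\nu)=1$. Divide the term of each $\sigma$ by this one. Since $\leg(v^\uparrow)+1=\leg(v)$, we obtain
\begin{equation}\label{eq: complement}
 G_m(\nu)=\sum_{\sigma\in\mathcal F_m(\nu)}x^\sigma q^{-\rise(\sigma)}\prod_{v\text{ good}}q^{\arm(v^\uparrow)}t^{-\leg(v)}.
\end{equation}

\begin{lem}\label{lem: combinatorial limit}
With the sum taken over $r$-tuples of chains $(C_1,\dots,C_r)$ whose lengths $|C_j|$ add up to $m$,
\begin{equation}\label{eq: combinatorial limit}
 \lim_{c\to\infty}t^{mc}G_m(\nu_c)=\sum_{(C_1,\dots,C_r)}z_1^{|C_1|}\cdots z_r^{|C_r|}\,\wt(C_rC_{r-1}\cdots C_1).
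\end{equation}
\end{lem}

\begin{proof}
Multiply \eqref{eq: complement} for $\nu=\nu_c$ by $t^{mc}$, and assign one factor $t^c$ to each of the $m$ occupied cells. As $\leg(i,j)=c+d_j-i$, an occupied cell $(i,j)$ then contributes $i-d_j$ to the exponent of $t$ if it is good, and $c$ if it is not. Call $\sigma$ \emph{stable} if all its occupied cells are good and lie in rows $i<c$.

\emph{Unstable fillings disappear.} Every occupied cell contributes at least $-d_1$. In an unstable filling, some occupied cell contributes at least $c-d_1$. So each unstable term has $t$-exponent at least $c-md_1$, and the sum of these terms tends to zero.

\emph{The term of a stable filling.} Let $\sigma$ be stable, and let $v=(i,j)$ be occupied. Rows $i$ and $i+1$ both have length $r$. Hence $\arm(v^\uparrow)=r-j$, and there are exactly $(j-1)+(r-j)=r-1$ attacking pairs $(u,v)$. Such a pair is rising unless $\sigma(u)>\sigma(v)$. Thus $\rise(\sigma)=m(r-1)-\iota(\sigma)$, where $\iota(\sigma)$ counts the attacking pairs $(u,v)$ with $\sigma(u)>\sigma(v)>0$. The term of $\sigma$ is therefore
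\begin{equation}\label{eq: stable term}
 x^\sigma q^{\iota(\sigma)}\prod_{(i,j)\text{ occupied}}q^{-(r-1)}q^{r-j}t^{i-d_j}
 =x^\sigma q^{\iota(\sigma)}\prod_{(i,j)\text{ occupied}}z_j\,t^{i-1}.
\end{equation}

\emph{Stable fillings are tuples of chains.} Record an occupied cell $(i,j)$ as the letter $(i-1,\sigma(i,j))$, and let $C_j$ list the letters of column $j$ from bottom to top. An occupied cell in a row $i<c$ is good exactly when the cell directly above it is unoccupied or has a weakly smaller positive entry. All occupied cells of column $j$ have this property exactly when $C_j$ is a chain. So stable fillings correspond bijectively to $r$-tuples of chains of total length $m$ with all levels at most $c-2$.

Let $w=C_r\cdots C_1$. We claim that $\iota(\sigma)=\dinv(w)$. Two occupied cells in one column count toward neither statistic, since levels increase along a chain. Of two occupied cells in different columns, the right one comes first in $w$. They count toward $\iota(\sigma)$ in exactly two cases:
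\begin{itemize}
 \item they lie in the same row, and the right one has the smaller entry;
 \item the right one lies one row higher and has the larger entry.
\end{itemize}
These are the two cases of \eqref{eq: dinv}, which proves the claim. Hence \eqref{eq: stable term} equals $z_1^{|C_1|}\cdots z_r^{|C_r|}\wt(w)$.

The stable terms are thus the terms of the convergent series \eqref{eq: combinatorial limit} with all levels at most $c-2$. Letting $c\to\infty$ proves the lemma.
\end{proof}

\begin{example}
Let $r=3$ and $m=5$. The filling with bottom rows
\[
 \begin{array}{|c|c|c|}\hline 2&0&0\\\hline 0&1&4\\\hline 3&2&0\\\hline\end{array}
\]
and zeros elsewhere is stable. Its chains are $C_1=(0,3)(2,2)$, $C_2=(0,2)(1,1)$, and $C_3=(1,4)$. Its term is $z_1^2z_2^2z_3\,q^3t^4\,x_1x_2^2x_3x_4$.
\end{example}

\subsection{Comparing the limits}

\begin{proof}[Proof of Proposition~\ref{prop: chain}]
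Take $r=\ell(\alpha)$, and fix a monomial in $X$. Its coefficients on the right sides of \eqref{eq: algebraic limit} and \eqref{eq: combinatorial limit} are polynomials in $z_1,\dots,z_r$ of degree at most $m$ over the field $\mathbb Q(q)((t))$. These two polynomials do not depend on $d_1,\dots,d_r$. By Lemmas~\ref{lem: algebraic limit} and~\ref{lem: combinatorial limit}, they agree at the point \eqref{eq: z} whenever $d_1\ge\dots\ge d_r\ge0$.

These inequalities hold if each $d_j$ is chosen freely from the $m+1$ consecutive integers starting at $(r-j)(m+1)$. So the polynomials agree on a product of $r$ sets of size $m+1$, and hence they are equal. Their coefficients of $z_r^{\alpha_1}z_{r-1}^{\alpha_2}\cdots z_1^{\alpha_r}$ give $\nabla h_\alpha[X/(1-t)]=\wt(W(\alpha))$.
\end{proof}

This completes the proof of Theorem~\ref{thm: main}.

\section{Future directions}\label{sec: future}

\subsection{Refinements of the shuffle theorem}
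The proof in \cite{CM18} gives the compositional refinement of the shuffle theorem, and the proof in \cite{CM20} treats higher powers of $\nabla$. Neither is part of Theorem~\ref{thm: main}, and we have not proved them. We ask whether they also arise from limits of the Haglund--Haiman--Loehr formula.

\subsection{Lower-order terms}
Our limit discards the functions $g_\lambda$ of Lemma~\ref{lem: leading} together with the unstable fillings. The $g_\lambda$ enter the computation of $e^\perp_{n-m}\I$ once $m\ge k$. Matching them with unstable fillings might give combinatorial formulas for these further skews of the Macdonald intersection polynomials.

\end{document}
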